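\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb,mathrsfs}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}
\newtheorem{cl}[thm]{COROLLARY}
\theoremstyle{definition}
\newtheorem{defi}[thm]{DEFINITION}
\newtheorem{exam}[thm]{EXAMPLE}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathscr Q}
\newcommand{\cL}{\mathscr L}
\newcommand{\cK}{\mathscr K}
\newcommand{\cD}{\mathscr D}
\newcommand{\E}{{\rm E}}
\newcommand{\tr}{{\rm Tr}}
\newcommand{\Hel}{{\rm Hel}}
\newcommand{\dd}{{\rm d}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{The Kac and Cercignani Conjectures\\ for the Quantum Kac Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

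\begin{abstract}
We determine when the quantum Kac model of Carlen, Carvalho and Loss, with a finite dimensional single particle space, approaches equilibrium at a rate independent of the number $N$ of particles. The answer is read off from the projective scheme $X$ defined by one quadratic equation for each energy conserving collision. For every ergodic collision specification, the spectral gap is bounded below if $X$ is smooth, and is $O(1/N)$ otherwise. The entropy production constant is at least $c/\log N$ if $X$ is smooth and connected, and is $O(N^{-1}\log N)$ otherwise. When the scattering matrices span the commutant of the two particle Hamiltonian, we give an explicit condition on the energy levels that is necessary and sufficient for the quantum Cercignani conjecture. The conjecture is true for evenly spaced levels with arbitrary multiplicities, and false for the levels $0,1,2,4$.
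\end{abstract}

\medskip
\leftline{\footnotesize\qquad Mathematics subject classification numbers: 82C40, 81S22, 60J27, 14M25}
\leftline{\footnotesize\qquad Quantum Master Equation, Spectral Gap, Entropy Production}

\section{Introduction}

\subsection{The classical Kac model}

In Kac's model \cite{K}, $N$ particles undergo random binary collisions that conserve the kinetic energy, and each particle collides at a rate of order one. Kac hoped to obtain the rate of relaxation for the Boltzmann equation from bounds on this linear process that are uniform in $N$. His conjecture that the spectral gap is bounded below was proved by Janvresse \cite{J}, and the gap was computed in \cite{CCL03}.

Chaotic initial data typically have exponentially large $L^2$ norms, so Kac's program calls for a stronger estimate: the entropy production should dominate a fixed multiple of the relative entropy. This is the $N$ particle form of Cercignani's conjecture \cite{Cer,V}. It is false for the classical model \cite{CCRLV,Ein}, because a small fraction of the particles can carry much of the energy.

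Carlen, Carvalho and Loss \cite{CCL} introduced a quantum Kac model, described its steady states, and proved propagation of chaos. They posed the problem of the rate of approach to equilibrium and formulated a quantum Cercignani conjecture, noting that the classical counterexamples have no counterpart when the single particle space is finite dimensional. That case is the subject of this paper.

\subsection{The quantum Kac model}

Let $\cH$ be a finite dimensional Hilbert space, and let $h=\sum_{a\in\Sigma}aP_a$ be the spectral resolution of the single particle Hamiltonian. The elements of $\Sigma\subset\R$ are the {\em levels}. We assume that there are $d\geq2$ of them, and write $g_a=\tr P_a$. On $\cH_N=\cH^{\otimes N}$ put $H_N=h_1+\cdots+h_N$, where $h_j$ acts on the $j$th factor.

Following \cite{CCL}, a {\em collision specification} is a continuous family $U(\sigma)$ of unitaries on $\cH_2$ commuting with $H_2$, indexed by a compact metric space with a probability measure $\nu$ of full support. The family contains the identity, and the law of $U(\sigma)$ is invariant under taking adjoints and under exchanging the two particles. The specification is {\em ergodic} if the only operators commuting with all $U(\sigma)$ are the functions of $H_2$. By the bicommutant theorem, this means that the $U(\sigma)$ generate the commutant of $H_2$ as an algebra.

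\begin{defi}[Spanning specification]
A collision specification is {\em spanning} if the $U(\sigma)$ span the commutant of $H_2$ as a vector space.
\end{defi}

Haar measure on the unitaries commuting with $H_2$ is spanning, as are the explicit specifications given in \cite{CCL}. Any specification becomes spanning when an arbitrarily small multiple of Haar measure is mixed in.

Define
$$\cQ A=\int U(\sigma)AU^*(\sigma)\,\dd\nu(\sigma)\qquad{\rm and}\qquad
\cL_N=\frac2{N-1}\sum_{i<j}(\cQ_{i,j}-1)\ ,$$
where $\cQ_{i,j}$ is $\cQ$ acting on the factors $i$ and $j$. The Quantum Kac Master Equation is $\dot\varrho=\cL_N\varrho$. The operator $-\cL_N$ is self-adjoint and non-negative for the Hilbert--Schmidt inner product. Its least positive eigenvalue $\Delta_N$ is the {\em spectral gap}.

For a density matrix $\varrho$, let $\varrho_\infty=\lim_{t\to\infty}e^{t\cL_N}\varrho$. We write $S(\varrho)=-\tr[\varrho\log\varrho]$ and $S(\varrho\|\varrho')=\tr[\varrho(\log\varrho-\log\varrho')]$, and use the same notation for probability measures. The entropy production and the {\em entropy production constant} are
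$$D_N(\varrho)=-\tr[(\cL_N\varrho)\log\varrho]\qquad{\rm and}\qquad
\Gamma_N=\inf\frac{D_N(\varrho)}{S(\varrho\|\varrho_\infty)}\ ,$$
with the infimum taken over strictly positive $\varrho\neq\varrho_\infty$. Linearizing at the maximally mixed state gives $\Gamma_N\leq2\Delta_N$. The quantum Kac conjecture is that $\inf_N\Delta_N>0$, and the quantum Cercignani conjecture is that $\inf_N\Gamma_N>0$. Both ask for uniformity over all values of the conserved quantities.

Throughout, $c$ and $C$ denote positive constants that depend only on $h$ and the collision specification, unless stated otherwise.

\subsection{The main results}

\begin{defi}[Scheme of equilibria]
Let $I\subset\C[x_a:a\in\Sigma]$ be the ideal generated by
\begin{equation}\label{quadrics}
x_ax_b-x_{a'}x_{b'}\ ,\qquad a+b=a'+b'\ ,
\end{equation}
and let $X\subset\mathbb P^{d-1}$ be the scheme it defines. Thus $X$ is {\em smooth} if, in the local ring at each non-zero common zero of \eqref{quadrics}, the ideal $I$ is generated by polynomials with linearly independent gradients.
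\end{defi}

The equations \eqref{quadrics} express detailed balance. The non-negative points of $X$ are steady states of the Boltzmann equation, including those in which some levels are empty.

\begin{thm}[Spectral gap]\label{gap}
Let the collision specification be ergodic. If $X$ is smooth, then $\Delta_N\geq c$ for all $N\geq2$. Otherwise $\Delta_N\leq C/N$.
\end{thm}

The criterion for the entropy can be stated directly in terms of the levels. A {\em collision invariant} is a real function $\varphi$ on $\Sigma$ such that $\varphi(a)+\varphi(b)=\varphi(a')+\varphi(b')$ whenever $a+b=a'+b'$. Choose a basis $1,\varphi_1,\dots,\varphi_k$ of integer valued invariants, and identify $a$ with $(\varphi_1(a),\dots,\varphi_k(a))\in\Z^k$. Since the energy is an invariant, this identification is one-to-one and does not change the meaning of $a+b=a'+b'$. A {\em vertex} is a vertex of the convex hull of $\Sigma$ in $\R^k$.

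A level $u\neq v$ is {\em prime at $v$} if $u+v=b+b'$ only when $\{b,b'\}=\{u,v\}$. Any other level $a\neq v$ satisfies $a-v=(b-v)+(b'-v)$ with $b,b'\neq v$. When $v$ is a vertex, repeated decomposition must terminate, so every $a-v$ is a sum of vectors $u-v$ with $u$ prime. In particular there are at least $k$ primes. If there are exactly $k$, say $u_1,\dots,u_k$, then
$$a-v=\sum_{i=1}^k\ell_i(a)(u_i-v)$$
defines collision invariants $\ell_i$ with non-negative integer values. We put $\ell_J=\sum_{i\in J}\ell_i$ for $J\subset\{1,\dots,k\}$, and $|a|=\sum_i\ell_i(a)$. All of these depend on $v$.

\begin{defi}[Regularity and splitting]
The spectrum $\Sigma$ is {\em regular} if there are exactly $k$ primes at each vertex, and every level that is not a vertex is the midpoint of two other levels. A regular spectrum {\em splits} if for every vertex $v$, every $J$, and every level $a$ with $\ell_J(a)\geq2$, there are levels $b,b'$ such that
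$$a+v=b+b'\ ,\qquad \ell_J(b)\geq1\ ,\qquad\ell_J(b')\geq1\ .$$
\end{defi}

By Lemma~\ref{toric} below, $\Sigma$ is regular exactly when $X$ is smooth and connected.

\begin{thm}[Entropy production]\label{main}
Let the collision specification be ergodic, and let $N\geq2$.

\smallskip\noindent{\it (i)} If $\Sigma$ is regular, then $\Gamma_N\geq c/\log N$. Otherwise $\Gamma_N\leq CN^{-1}\log N$.

\smallskip\noindent{\it (ii)} If $\Sigma$ is regular but does not split, then $\Gamma_N\to0$.

\smallskip\noindent{\it (iii)} If $\Sigma$ is regular and splits, and the specification is spanning, then $\Gamma_N\geq c$.

\smallskip\noindent Thus, for spanning specifications, the quantum Cercignani conjecture holds if and only if $\Sigma$ is regular and splits.
\end{thm}

When the energy is the only non-trivial invariant, so that $k=1$, splitting follows from regularity. The criterion then says that, after an affine change of the energy scale, the levels are integers running from $0$ to some $M$, and:
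\begin{itemize}
\item every level greater than $1$ is a sum of two positive levels;
\item the same is true of the reflected spectrum $M-\Sigma$;
\item every level other than $0$ and $M$ is the midpoint of two other levels.
\end{itemize}
Evenly spaced levels have these properties. Example~\ref{nonspan} shows that the spanning hypothesis cannot be dropped from {\it (iii)}, and that the lower bound in {\it (i)} is optimal up to a factor $\log\log N$.

The Quantum Kac--Boltzmann Equation (QKBE) of \cite{CCL} is $\dot\rho=2(\tr_2[\cQ(\rho\otimes\rho)]-\rho)$. For it, Theorem~\ref{main} gives the conclusion that Kac's program aims at.

\begin{cl}[Approach to equilibrium]\label{decay}
Under the hypotheses of Theorem~\ref{main}(iii), let $\Gamma=\inf_N\Gamma_N>0$. Then for all $N$ and all $\varrho$,
\begin{equation}\label{lindecay}
S(e^{t\cL_N}\varrho\|\varrho_\infty)\leq e^{-\Gamma t}S(\varrho\|\varrho_\infty)\leq e^{-\Gamma t}N\log\dim\cH\ .
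\end{equation}
Every solution of the QKBE with strictly positive initial data satisfies
$$S(\rho(t)\|\widehat\rho)\leq e^{-\Gamma t}S(\rho(0)\|\widehat\rho)\ ,$$
where $\widehat\rho$ is the strictly positive steady state with the same conserved quantities.
\end{cl}

Since $\varrho_\infty$ is separable, \eqref{lindecay} also shows that the relative entropy of entanglement per particle decays at a rate independent of $N$.

\subsection{Earlier work}

The closest earlier result is due to Carlen and Loss \cite{CL}. They found the exact gap for Haar collisions and strongly non-degenerate spectra. In that case a collision can only exchange two levels, so $I=0$ and $X$ is all of projective space.

On the classical side, Caputo \cite{Cap} gave a sufficient condition for a uniform gap in terms of the three particle gap. Uniform entropy production bounds are known for particular mechanisms, such as random transpositions \cite{GQ,Go}, recombinations \cite{CS,CP}, and spin exchange at high temperature \cite{CM}. Our criteria also apply to the classical process of Section~2. It includes the discrete velocity Kac models in which all kinematically possible collisions occur, since several conserved quantities can be merged into one generic linear combination.

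Several of our tools have precedents. Toric varieties of equilibria are familiar in chemical kinetics \cite{CDSS}, as is the fact that boundary equilibria obstruct entropy production inequalities \cite{DFT}. The proof of Theorem~\ref{gap} starts, as in \cite{Cap}, by squaring the generator, and the resulting estimate is a form of stable division in the sense of Shalit \cite{Sh}. The proof of Theorem~\ref{main} uses the recursion of Lu and Yau \cite{LY,GQ}, and Lemma~\ref{lyap} is a Lyapunov inequality of the kind used in \cite{CGW}.

\section{Reduction to a classical process}

\subsection{Functions of the single particle energies}

We identify a function $F$ on $\Sigma^N$ with the operator $F(h_1,\dots,h_N)$. Then $\tr F=\sum_\omega g(\omega)F(\omega)$, where $g(\omega)=\prod_jg_{\omega_j}$. Let $\cD_i$ apply the map $A\mapsto\sum_a\tr[P_aA]P_a/g_a$ to the $i$th factor. Then $\cD=\prod_i\cD_i$ is the orthogonal projection onto the functions.

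Let $\E$ be the collision operator for Haar measure, which is the orthogonal projection onto the functions of $H_2$. The map $\E_{i,j}$ commutes with every $\cD_l$, and $\E_{i,j}\cD_i=\E_{i,j}\cD_j=\E_{i,j}$. On functions it is a Markov operator: it replaces $(\omega_i,\omega_j)$ by a pair $(a,b)$ with the same sum, chosen with probability proportional to $g_ag_b$.

These collisions partition $\Sigma^N$ into {\em classes}, each of which is invariant under permutations. Put $\cK_N=\sum_{i<j}(1-\E_{i,j})$. Let $\gamma_N$ be the least positive eigenvalue of $\cK_N$ on the symmetric functions, with $\gamma_N=\infty$ if there is none.

\begin{lm}[Reduction of the gap]\label{redgap}
For an ergodic specification, the null space of $\cL_N$ consists of the functions that are constant on classes, and
$$c\min\{1,\gamma_N/N\}\leq\Delta_N\leq C\gamma_N/N\ .$$
\end{lm}

\begin{proof}
We have $\langle A,(1-\cQ)A\rangle=\frac12\int\|UAU^*-A\|_2^2\,\dd\nu$. By ergodicity, $1-\cQ$ and $1-\E$ therefore have the same null space, and $c(1-\E)\leq1-\cQ\leq2(1-\E)$. Hence $c\cK_N/N\leq-\cL_N\leq C\cK_N/N$.

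Since $1-\E_{i,j}$ dominates both $1-\cD_i$ and $1-\cD_j$,
$$\cK_N\geq\frac{N-1}2\sum_i(1-\cD_i)\geq\frac{N-1}2(1-\cD)\ .$$
On functions, $1-\E_{i,j}\geq\frac12(1-\tau_{i,j})$, where $\tau_{i,j}$ is the transposition. By \cite{DSh}, $\sum_{i<j}(1-\tau_{i,j})\geq N$ on the orthogonal complement of the invariant vectors in any unitary representation of the symmetric group. Thus $\cK_N\geq(N-1)/2$ on the orthogonal complement of the symmetric functions. Both claims follow.
\end{proof}

\subsection{Classical and quantum entropy production}

On a class $\Omega$, let $\pi(\omega)=g(\omega)/g(\Omega)$, where $g(\Omega)=\sum_{\omega\in\Omega}g(\omega)$. We write $\pi(\phi)$ for the mean of $\phi$. For a real function $\phi$ and a probability measure $\mu=f\pi$ with $f>0$, define
$$\cE(\phi)=\frac1N\sum_{i<j}\pi\big((\phi-\E_{i,j}\phi)^2\big)\ ,\qquad
\cI(f)=\frac1N\sum_{i<j}\pi\big((f-\E_{i,j}f)\log f\big)\ .$$
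The function $\Psi(s,t)=(s-t)\log(s/t)$ is jointly convex and homogeneous of degree one. It is at least $4(\sqrt s-\sqrt t)^2$, so $\cI(f)\geq4\cE(\sqrt f)$. Let $A_N$ and $B_N$ be the least constants such that
\begin{equation}\label{AB}
S(\mu\|\pi)\leq A_N\cE(\sqrt f)\qquad{\rm and}\qquad S(\mu\|\pi)\leq B_N\cI(f)
\end{equation}
for all classes and all $f$. They are finite, since a finite irreducible Markov chain satisfies a logarithmic Sobolev inequality.

\begin{lm}[Reduction of the entropy production]\label{redent}
For an ergodic specification, $c/(1+A_N)\leq\Gamma_N\leq C/B_N$. For a spanning specification, one also has $\Gamma_N\geq c/(1+B_N)$.
\end{lm}

\begin{proof}
Let $F=\cD\varrho$. We use the monotonicity of relative entropy under quantum operations \cite{L}, and the identity $S(\varrho\|T\varrho)=S(T\varrho)-S(\varrho)$ for trace preserving conditional expectations $T$. They give
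\begin{equation}\label{chain}
S(\varrho\|\varrho_\infty)=S(\varrho\|F)+S(F\|F_\infty)\ .
\end{equation}
Applying the $\cD_i$ one at a time, they also give
\begin{equation}\label{coh}
S(\varrho\|F)\leq\sum_iS(\varrho\|\cD_i\varrho)\leq\frac2{N-1}\sum_{i<j}S(\varrho\|\E_{i,j}\varrho)\ .
\end{equation}
The probability measure $gF$ is a mixture of measures $\mu=f\pi$, one on each class. The quantities $S(F\|F_\infty)$, $N^{-1}\tr[\sqrt F\cK_N\sqrt F]$ and $N^{-1}\tr[(\cK_NF)\log F]$ are the corresponding averages of $S(\mu\|\pi)$, $\cE(\sqrt f)$ and $\cI(f)$.

Gao and Rouz\'e \cite{GR} proved that every trace-symmetric quantum Markov semigroup on a matrix algebra satisfies a modified logarithmic Sobolev inequality whose constant is unaffected by tensoring with the identity on a finite dimensional system. For the generator $\cQ-1$, this states that
$$\tr[(\varrho-\cQ_{i,j}\varrho)\log\varrho]\geq cS(\varrho\|\E_{i,j}\varrho)$$
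with $c$ independent of $N$. By \eqref{coh}, $S(\varrho\|F)\leq CD_N(\varrho)$. Moreover, since the entropy of a function dominates the variance of its square root,
$$S(\varrho\|\E_{i,j}\varrho)\geq S(F\|\E_{i,j}F)\geq\tr[(\sqrt F-\E_{i,j}\sqrt F)^2]\ .$$
Hence $S(F\|F_\infty)\leq CA_ND_N(\varrho)$, and \eqref{chain} gives the first lower bound.

The range of the Choi matrix of $\cQ$ is the span of the $U(\sigma)$, regarded as vectors. For a spanning specification it equals the range of the Choi matrix of $\E$. Therefore $\cQ=\epsilon\E+(1-\epsilon)\cQ'$ with $0<\epsilon<1$ and $\cQ'$ completely positive, unital and trace preserving. Now
\begin{align*}
\tr[(\varrho-\cQ'_{i,j}\varrho)\log\varrho]&=S(\cQ'_{i,j}\varrho\|\varrho)+S(\cQ'_{i,j}\varrho)-S(\varrho)\geq0\ ,\\
\tr[(\varrho-\E_{i,j}\varrho)\log\varrho]&=S(\varrho\|\E_{i,j}\varrho)+S(\E_{i,j}\varrho\|\varrho)\geq\tr[(F-\E_{i,j}F)\log F]\ .
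\end{align*}
Hence $S(F\|F_\infty)\leq CB_ND_N(\varrho)$, which gives the second lower bound.

Finally, for a positive function $F$, the quantity $\tr[(F-\cQ_{1,2}F)\log F]$ equals
\begin{equation}\label{diag}
\frac12\sum_{a,b,a',b'}\tr[(P_a\otimes P_b)\cQ(P_{a'}\otimes P_{b'})]
\sum_{\omega\in\Sigma^{N-2}}g(\omega)\Psi\big(F(a,b,\omega),F(a',b',\omega)\big)\ .
\end{equation}
The coefficients vanish unless $a+b=a'+b'$, and in that case they are strictly positive for $\cQ=\E$. So $D_N(F)\leq CN^{-1}\tr[(\cK_NF)\log F]$. Taking $F$ constant on every class but one gives the upper bound.
\end{proof}

\section{The spectral gap}

\subsection{Symmetric functions as polynomials}

Let $R_n$ be the space of homogeneous polynomials of degree $n$ in the variables $z_a=\sqrt{g_a}\,x_a$. We use the Fock inner product, in which the monomials are orthogonal and $\|z^\alpha\|^2=\alpha!$. If $A$ has real coefficients, the adjoint of multiplication by $A$ is $A(\partial)$. The map
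$$F\mapsto(N!)^{-1/2}\sum_\omega\sqrt{g(\omega)}F(\omega)z_{\omega_1}\cdots z_{\omega_N}$$
is unitary from the symmetric functions onto $R_N$.

For $N=2$, the range of $\E$ becomes the span of the polynomials $\sum_{a+b=e}\sqrt{g_ag_b}z_az_b$. Its orthogonal complement is the span of the quadrics \eqref{quadrics}. Let $q_1,\dots,q_r$ be a real orthonormal basis of this complement. The second quantized form of the two body operator $\cK_N$ is then
\begin{equation}\label{MM}
\cK_N=\sum_jq_j\,q_j(\partial)=MM^*\ ,\qquad M:R_{N-2}^r\to R_N\ ,\quad Mv=\sum_jq_jv_j\ .
\end{equation}
If $r=0$, then $X$ is smooth and $\gamma_N=\infty$, so we assume $r\geq1$.

A {\em syzygy} is a vector of polynomials $s$ with $\sum_js_jq_j=0$. The syzygies form a module with finitely many real homogeneous generators $s^1,\dots,s^m$. Let ${\rm Syz}(z)\subset\C^r$ be the span of $s^1(z),\dots,s^m(z)$, and write $q=(q_1,\dots,q_r)$.

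\begin{lm}[Smoothness and syzygies]\label{syz}
$X$ is smooth if and only if, at every $z\neq0$ with $q(z)=0$, each $w\in\C^r$ with $\sum_jw_j\nabla q_j(z)=0$ belongs to ${\rm Syz}(z)$.
\end{lm}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal at $z$. The map $w\mapsto\sum_jw_jq_j$ identifies $\C^r/{\rm Syz}(z)$ with $I/\mathfrak mI$. The stated condition is that $I/\mathfrak mI\to\mathfrak m/\mathfrak m^2$ is injective. By Nakayama's lemma, this holds exactly when $I$ is locally generated by polynomials with independent gradients at $z$.
\end{proof}

We also need to express Fock inner products as integrals. Let $A,B$ be real homogeneous polynomials of degree $p$, and let $u,w\in R_n$. The Leibniz rule gives
\begin{equation}\label{wick}
\langle Bu,Aw\rangle=\sum_\alpha\frac1{\alpha!}\big\langle(\partial^\alpha A)(\partial)u,(\partial^\alpha B)(\partial)w\big\rangle\ .
\end{equation}
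Each $\partial_a$ has norm $\sqrt n$ on $R_n$, so the terms with $\alpha\neq0$ are $O(n^{p-1})\|u\|\|w\|$. Also $\|u\|^2=\kappa_n\int|u|^2$, where $\kappa_n=(n+d-1)!/(d-1)!$ and the integral is the average over the unit sphere of $\C^d$. Since $\kappa_{n+p}=n^p\kappa_n(1+O(1/n))$,
\begin{equation}\label{toep}
n^{-p}\langle A(\partial)u,B(\partial)w\rangle=\kappa_n\int A\overline B\,\overline uw+O(1/n)\|u\|\|w\|\ .
\end{equation}

\subsection{Proof of Theorem~\ref{gap}}

In the square of $\cK_N$, disjoint pairs of particles give a non-negative term, which is large away from $X$. Overlapping pairs give a term involving the gradients of the $q_j$. Smoothness says that the directions these two terms miss are excluded by the syzygies.

\begin{proof}[Proof of Theorem~\ref{gap}]
Put $n=N-2$. Suppose first that $X$ is smooth. By Lemma~\ref{syz} and compactness,
\begin{equation}\label{symbol}
|q(z)|^2|w|^2+\Big|\sum_jw_j\nabla q_j(z)\Big|^2+\sum_{i=1}^m|\langle s^i(z),w\rangle|^2\geq c|w|^2
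\end{equation}
for $|z|=1$ and $w\in\C^r$.

Let $\cK_N\phi=\gamma_N\phi$ and $v_j=q_j(\partial)\phi$, normalized so that $\sum_j\|v_j\|^2=1$. Then $\gamma_N=\|Mv\|^2$. By \eqref{wick}, $\gamma_N=T_0+T_1+1$, where
$$T_0=\sum_{j,l}\langle q_l(\partial)v_j,q_j(\partial)v_l\rangle\ ,\qquad
T_1=\sum_{a,j,l}\big\langle(\partial_aq_l)(\partial)v_j,(\partial_aq_j)(\partial)v_l\big\rangle\ .$$
Since $q_l(\partial)v_j=q_j(\partial)v_l$, we have $T_0=\sum_{j,l}\|q_l(\partial)v_j\|^2\geq0$. Furthermore $\|\sum_js^i_j(\partial)v_j\|^2=0$ for each $i$, because $s^i$ is a syzygy. Applying \eqref{toep} to these three expressions, we find
\begin{align*}
\kappa_n\int|q|^2|v|^2&=n^{-2}T_0+O(1/n)\ ,\\
\kappa_n\int\Big|\sum_jv_j\nabla q_j\Big|^2&=n^{-1}T_1+O(1/n)\ ,\\
\kappa_n\int|\langle s^i,v\rangle|^2&=O(1/n)\ .
\end{align*}
Integrating \eqref{symbol} with $w=v(z)$ yields $\gamma_N\geq T_0/n+T_1\geq cn-C$. By Lemma~\ref{redgap}, $\Delta_N\geq c$ for large $N$, and hence for all $N$.

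Now suppose that $X$ is not smooth. Choose a unit vector $z$ and $w\notin{\rm Syz}(z)$ such that the quadratic form $q_w=\sum_jw_jq_j$ has $\nabla q_w(z)=0$. Let $\xi(y)=\langle z,y\rangle$ and $v=\xi^nw$. In unitary coordinates of which $\xi$ is the first, $q_w$ does not involve $\xi$. The Fock norm is unitarily invariant, so $\|Mv\|^2=n!\,\|q_w\|^2$.

On the other hand, $\|u\|^2\geq n!\,|u(z)|^2$ for $u\in R_n$. Every $s\in\ker M$ therefore satisfies
$$\|v-s\|^2\geq n!\,|w-s(z)|^2\geq n!\,{\rm dist}(w,{\rm Syz}(z))^2\ .$$
By \eqref{MM}, $\|Mv\|^2\geq\gamma_N\,{\rm dist}(v,\ker M)^2$. Thus $\gamma_N\leq C$, and $\Delta_N\leq C/N$.
\end{proof}

\section{The geometry of the steady states}

\subsection{Regular spectra}

The torus $(\C^*)^k$ acts on $X$ by $x_a\mapsto t^ax_a$. Let $X_0\subset X$ be the closure of the orbit of $[1:\cdots:1]$. It is an irreducible variety of dimension $k$. The fixed points in $\mathbb P^{d-1}$ are the coordinate points $[a]$. By the Borel fixed point theorem, every non-empty closed invariant set contains one of them. This applies to each component of $X$ and to its singular locus. We record three facts about these points.
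\begin{itemize}
\item $[a]\in X$ if and only if $a$ is not the midpoint of two other levels. This is immediate from \eqref{quadrics}.
\item $[a]\in X_0$ if and only if $a$ is a vertex. A vertex is reached along the one parameter subgroup given by an exposing linear functional. If $a$ is not a vertex, some multiple $ma$ is a sum of $m$ other levels, so on $X_0$ the power $x_a^m$ is a monomial in the other variables.
\item If $[v]\in X$, the dimension of the Zariski tangent space at $[v]$ is the number of primes at $v$. Indeed, in the chart $x_v=1$, the non-zero linear parts of \eqref{quadrics} are the $\pm x_a$ with $a\neq v$ not prime.
\end{itemize}

We write $n(\omega)=(n_a(\omega))_{a\in\Sigma}$ for the occupation numbers of $\omega\in\Sigma^N$, and $e_a$ for the standard basis vectors of $\Z^\Sigma$.

\begin{lm}[Regular spectra]\label{toric}
$\Sigma$ is regular if and only if $X$ is smooth and connected. In that case $X=X_0$, and for all large $N$ the classes are exactly the level sets of $\omega\mapsto\sum_j\omega_j\in\Z^k$.
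\end{lm}

\begin{proof}
If $\Sigma$ is regular, each fixed point in $X$ lies on $X_0$ and has a tangent space of dimension $k$, so it is a smooth point. Hence the singular locus is empty, and every component meets $X_0$.

Conversely, a smooth connected $X$ is reduced and irreducible. Its tangent space at $[1:\cdots:1]$ is the space of complex invariants modulo constants, which has dimension $k$. So $X=X_0$, and regularity follows from the three facts above.

For the last claim we argue as in \cite{DSt}. The ideal $I$ and the ideal of $X_0$ define the same scheme, so they agree in large degrees. Thus $x^{n(\omega)}-x^{n(\omega')}\in I$ if $\sum_j\omega_j=\sum_j\omega'_j$ and $N$ is large. The linear functional that adds the coefficients of the monomials belonging to one class vanishes on $I$. Hence $\omega$ and $\omega'$ are in the same class.
\end{proof}

\begin{exam}
If $a+b=a'+b'$ has only trivial solutions, then $\Sigma$ is the set of vertices of a simplex, and it is regular and splits. For evenly spaced levels, $X$ is the rational normal curve, and $\Sigma$ is again regular and splits. In this case Lemma~\ref{toric} shows that the classes are the energy shells for large $N$. (This corrects the four level example in the arXiv version of \cite{CCL}, which omits the collision $1+2=0+3$.)
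\end{exam}

\begin{exam}
For $\Sigma=\{0,1,2,4\}$, we have $k=1$, and the equations are $x_0x_2=x_1^2$ and $x_0x_4=x_2^2$. In the chart $x_4=1$ they define the cusp $x_1^2=x_2^3$. Hence $\Gamma_N\leq2\Delta_N\leq C/N$, and both conjectures fail for every ergodic specification.
\end{exam}

\begin{exam}
For $\Sigma=\{0,1,2,4,5,9,10,11,12,13\}$, the levels that are not midpoints are $0$, $4$ and $13$. There is one prime at $0$, one at $13$, and none at $4$. So $X$ is smooth, and $[4]$ is an isolated point. The Kac conjecture holds, while $\Gamma_N\leq CN^{-1}\log N$.
\end{exam}

\begin{exam}
Let $T=\{0,1,2,4,8,12,14,15,16\}$ and
$$\Sigma=T\cup(T+\sqrt2)\cup(\{0,1,\dots,16\}+2\sqrt2)\ .$$
The convex hull is a rectangle, and $\Sigma$ is regular. Since $7\notin T+T$, splitting fails for $v=0$ and $a=7+2\sqrt2$.
\end{exam}

\subsection{Maxwellians}

A {\em Maxwellian} is a strictly positive probability vector $m$ on $\Sigma$ such that $\log(m_a/g_a)$ is a collision invariant. By the standard theory of exponential families, for each strictly positive probability vector $p$ there is a unique Maxwellian $\widehat p$ that gives every invariant the same mean as $p$ does, and it depends smoothly on $p$. We need estimates that remain uniform as levels become empty. These hold in the Hellinger distance,
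$$\Hel(p,p')^2=\sum_a\big(\sqrt{p_a}-\sqrt{p'_a}\big)^2\ .$$

\begin{lm}[Distance to the Maxwellian]\label{maxw}
Let $\Sigma$ be regular. The map $p\mapsto\widehat p$ is Lipschitz for $\Hel$, and so extends to all probability vectors. The vector $\widehat p$ depends only on the means of the invariants, and $\widehat p_v\geq\eta_0:=1/\dim\cH$ for some vertex $v$. Moreover,
\begin{equation}\label{macro}
\Hel(p,\widehat p)^2\leq C\sum_{a+b=a'+b'}\left(\sqrt{\frac{p_ap_b}{g_ag_b}}-\sqrt{\frac{p_{a'}p_{b'}}{g_{a'}g_{b'}}}\right)^2\ .
\end{equation}
\end{lm}

\begin{proof}
Let $p$ be strictly positive, and put $y_a=\widehat p_a/g_a$. At any vertex $v$,
\begin{equation}\label{monom}
y_a=y_v\prod_i(y_{u_i}/y_v)^{\ell_i(a)}\ .
\end{equation}
Since $\log y$ is affine, we may choose $v$ so that $y_v$ is maximal. Then $\widehat p_v\geq\eta_0$, and $y_a\leq y_{u_i}$ whenever $\ell_i(a)\geq1$. Consequently $p(\ell_i)=\widehat p(\ell_i)\leq C\widehat p_{u_i}$. Every invariant has the form $\varphi=\varphi(v)+\sum_i(\varphi(u_i)-\varphi(v))\ell_i$, and $\ell_i^2\leq C\ell_i$. Therefore
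$$p(\varphi^2)\leq C\varphi(v)^2+C\sum_i\varphi(u_i)^2p(\ell_i)\leq C\widehat p(\varphi^2)\ .$$

Along a smooth curve $p(t)$, the function $\varphi=\frac{\dd}{\dd t}\log\widehat p$ is an invariant. Hence
$$\widehat p(\varphi^2)=\sum_a\dot p_a\varphi(a)\leq\Big(\sum_a\dot p_a^2/p_a\Big)^{1/2}p(\varphi^2)^{1/2}\ .$$
The last two estimates give $\widehat p(\varphi^2)\leq C\sum_a\dot p_a^2/p_a$. That is, the speed of $\sqrt{\widehat p}$ is at most $C$ times the speed of $\sqrt p$. Integrating along great circles proves the Lipschitz bound. The next two assertions pass to the boundary by mixing $p$ with the uniform vector.

To prove \eqref{macro}, let $z=\sqrt p$ and $Z=\{q=0\}\subset\C^d$. Smoothness, the implicit function theorem and compactness of the unit sphere give ${\rm dist}(z,Z)\leq C|q(z)|$. Since $X=X_0$, the points $(\lambda\sqrt{g_a}t^a)_a$ with $\lambda\in\C^*$ and $t\in(\C^*)^k$ are dense in $Z$. Replacing the coordinates of such a point by their moduli does not increase its distance from $z$, and normalizing it at most doubles that distance. The result is $\sqrt m$ for a Maxwellian $m$. Thus $\inf_m\Hel(p,m)\leq C|q(z)|$. Since $\widehat m=m$, the Lipschitz bound gives $\Hel(p,\widehat p)\leq C\Hel(p,m)$, and \eqref{macro} follows.
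\end{proof}

\section{Lower bounds on the entropy production}

In this section $\Sigma$ is regular and $N$ is large. We first describe the strategy. A recursion in $N$ reduces \eqref{AB} to a bound on the relative entropy of the one particle marginal. The spectral gap, together with \eqref{macro}, controls the Hellinger distance of this marginal from equilibrium. That is enough unless some level is overpopulated by a large factor $R$, in which case a factor $\log R$ is lost. We recover it from a single collision that splits the level into two scarce ones, so that the reverse collision is less frequent by a power of $R$.

Fix a class $\Omega$. The vector $m=\widehat p$, with $p=n(\omega)/N$, is the same for all $\omega\in\Omega$. For a symmetric probability measure $\mu$ on $\Omega$, let $\bar\mu$ and $\mu^{(2)}$ be its one and two particle marginals. If $\bar\mu(b)>0$, let $\mu^b$ be the law of $(\omega_2,\dots,\omega_N)$ given $\omega_1=b$, and let $\bar\mu^b$ be its one particle marginal. By Lemma~\ref{toric}, $\pi^b$ is the equilibrium measure on a single class of $N-1$ particles.

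\subsection{Hellinger bounds for the marginals}

\begin{lm}[Lyapunov inequality]\label{lyap}
Let $W=\sum_a(\sqrt{n_a}-\sqrt{Nm_a})^2$. For every real symmetric function $\phi$ on $\Omega$,
$$\pi(W\phi^2)\leq C\cE(\phi)+C\pi(\phi^2)\ .$$
\end{lm}

\begin{proof}
Regard $\phi$ as a function of $n$, whose law is $\pi(n)\propto\prod_ag_a^{n_a}/n_a!$. Fix a collision $a+b=a'+b'$, and put $\zeta=e_{a'}+e_{b'}-e_a-e_b$ and
$$r=\frac{n_a(n_b-\delta_{a,b})}{Ng_ag_b}\ ,\qquad
r'=\frac{n_{a'}(n_{b'}-\delta_{a',b'})}{Ng_{a'}g_{b'}}\ .$$
Then $\pi(n)r(n)=\pi(n+\zeta)r'(n+\zeta)$, and
$$\sum_n\pi(n)r(n)(\phi(n+\zeta)-\phi(n))^2\leq C\cE(\phi)\ .$$

Let $\theta=(r-r')/(1+r+r')$ and $V=(r-r')\theta$, so that $(r+r')\theta^2\leq V$. A collision changes $r$ and $r'$ by $O(1)$. Hence, where $r'(n)>0$,
$$|\theta(n-\zeta)-\theta(n)|\leq\frac C{1+r(n)+r'(n)}\ .$$
Consider $T=\sum_n\pi(n)r(n)\theta(n)(\phi(n)^2-\phi(n+\zeta)^2)$. Summation by parts gives
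$$T=\pi\big(\phi^2[r\theta-r'\theta(\cdot-\zeta)]\big)\geq\pi(V\phi^2)-C\pi(\phi^2)\ ,$$
while the Schwarz inequality gives
$$T^2\leq C\cE(\phi)\,\pi\big(\phi^2[r\theta^2+r'\theta(\cdot-\zeta)^2]\big)\leq C\cE(\phi)\,\pi((V+1)\phi^2)\ .$$
Therefore $\pi(V\phi^2)\leq C\cE(\phi)+C\pi(\phi^2)$.

For $p=n/N$, the term of \eqref{macro} belonging to this collision, multiplied by $N$, is at most $2(\sqrt r-\sqrt{r'})^2+C\leq C(V+1)$. Summing over the collisions proves the lemma.
\end{proof}

Taking $\phi=1$ gives $\pi(W)\leq C$, and then $\Hel(\bar\pi,m)^2\leq C/N$ by convexity. By Lemma~\ref{maxw}, removing one particle changes $m$ by $O(N^{-1/2})$. Thus, uniformly over the classes,
\begin{equation}\label{equiv}
\bar\pi=m+O(N^{-1/2})\qquad{\rm and}\qquad\bar\pi^b=m+O(N^{-1/2})\ .
\end{equation}

\begin{lm}[Hellinger bounds]\label{hel}
Let $\mu=f\pi$ be symmetric, with $f>0$. Then
\begin{equation}\label{hel1}
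\Hel(\bar\mu,\bar\pi)^2\leq C\,\frac{\cE(\sqrt f)}N\ ,
\end{equation}
and for every level $b$ with $\bar\pi(b)>0$,
\begin{equation}\label{hel2}
\bar\mu(b)\,\Hel(\bar\mu^b,\bar\pi^b)^2\leq C\,\frac{\max_\Omega n_b}N\,\frac{\cE(\sqrt f)}N\ .
\end{equation}
\end{lm}

\begin{proof}
Norms are taken in $L^2(\pi)$. Let $\phi=\sqrt f-1$. Since $X$ is smooth, $\gamma_N\geq cN$, and so $\|\phi\|^2\leq2{\rm Var}_\pi(\sqrt f)\leq C\cE(\phi)$.

Fix $a$, and put $\lambda=\sqrt{Nm_a}$ and $w=\sqrt{n_a}-\lambda$. By Lemma~\ref{lyap}, $\|w\|\leq C$ and $\|w\phi\|^2\leq C\cE(\phi)$. We have
$$\sqrt{N\bar\mu(a)}=\|\lambda\sqrt f+w+w\phi\|\qquad{\rm and}\qquad\sqrt{N\bar\pi(a)}=\|\lambda+w\|\ .$$
So \eqref{hel1} will follow from
\begin{equation}\label{twocase}
\big|\,\|\lambda\sqrt f+w\|-\|\lambda+w\|\,\big|\leq4\|w\|\|\phi\|\ .
\end{equation}
If $\lambda\leq2\|w\|$, this follows from the triangle inequality. Otherwise $\|\lambda+w\|\geq\lambda/2$. Since $\|\sqrt f\|=1$, the squares of the two norms differ by $2\lambda\pi(w\phi)$, and \eqref{twocase} follows again.

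For \eqref{hel2}, write $\mu^b=f^b\pi^b$. Then
$$\bar\mu(b)\,\cE(\sqrt{f^b})=\frac1{N-1}\sum_{2\leq i<j}\pi\big(1_{\{\omega_1=b\}}(\sqrt f-\E_{i,j}\sqrt f)^2\big)\ .$$
By symmetry, particle $1$ may be replaced by any other. Averaging over this choice bounds the right side by $\cE(\sqrt f)\max_\Omega n_b/(N-1)$. Now apply \eqref{hel1} to $\mu^b$.
\end{proof}

\subsection{The entropy of one particle}

For a given vertex $v$, let $\beta_i=N^{-1}\sum_j\ell_i(\omega_j)$, which is constant on $\Omega$. Note that
\begin{equation}\label{cons}
\max_\Omega n_b\leq N\beta_i\qquad{\rm whenever}\quad\ell_i(b)\geq1\ .
\end{equation}
The next lemma is valid even when the integers $N\beta_i$ are of order one.

\begin{lm}[Equilibrium populations]\label{pop}
For each $\eta>0$ there are $c_\eta>0$ and $N_\eta$ with the following property. If $N\geq N_\eta$, if $v$ is a vertex with $m_v\geq\eta$, and if $\ell_i(a)\leq N\beta_i$ for all $i$, then, with $0^0=1$,
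$$\bar\pi(a)\geq c_\eta\prod_i\beta_i^{\ell_i(a)}\ .$$
\end{lm}

\begin{proof}
Constants in this proof may depend on $\eta$. The quantity $\pi^{(2)}(a,b)/(g_ag_b)$ depends only on $a+b$. Together with \eqref{equiv}, this shows that
\begin{equation}\label{balance}
c\,\pi^{(2)}(b,b')\leq\bar\pi(a)\leq C\pi^{(2)}(b,b')\qquad{\rm whenever}\quad a+v=b+b'\ .
\end{equation}
In particular $\bar\pi(a)\leq C\min\{\bar\pi(b),\bar\pi(b')\}$. Decomposing $a$ into primes, we get $\bar\pi(a)\leq C\bar\pi(u_i)$ whenever $\ell_i(a)\geq1$. Hence $\beta_i=\bar\pi(\ell_i)\leq C\bar\pi(u_i)$. This and \eqref{equiv} prove the lemma for $|a|\leq1$.

We proceed by induction on $|a|$, for all $\eta$ at once. If $|a|\geq2$, write $a+v=b+b'$ with $b,b'\neq v$. By \eqref{balance}, $\bar\pi(a)\geq c\,\bar\pi(b)\bar\pi^b(b')$. Apply the inductive hypothesis to $\pi$ and $b$, and then, with $\eta/2$, to $\pi^b$ and $b'$. Under $\pi^b$ the total of $\ell_i$ is $N\beta_i-\ell_i(b)\geq\ell_i(b')$. When $\ell_i(b')\geq1$, this total is at least $N\beta_i/(1+\ell_i(b))$. The claim follows.
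\end{proof}

\begin{lm}[One particle entropy]\label{one}
Let $\mu=f\pi$ be symmetric, with $f>0$. Then
$$NS(\bar\mu\|\bar\pi)\leq C(\log N)\,\cE(\sqrt f)\ .$$
If $\Sigma$ splits, then also $NS(\bar\mu\|\bar\pi)\leq C\cI(f)$.
\end{lm}

\begin{proof}
Choose a vertex $v$ with $m_v\geq\eta_0$, and let $L=\max_a|a|$. Consider a level $a$ with $\bar\pi(a)>0$. It satisfies $\ell_i(a)\leq N\beta_i$ for all $i$, so Lemma~\ref{pop} applies. Put $\alpha=\bar\mu(a)$ and $R=\alpha/\bar\pi(a)$. The relative entropy is the sum over such $a$ of
\begin{equation}\label{elem}
\bar\pi(a)(R\log R-R+1)\leq C\log(2+R)\big(\sqrt{\bar\mu(a)}-\sqrt{\bar\pi(a)}\big)^2\ .
\end{equation}
Lemma~\ref{pop} gives $R\leq CN^L$, so the first claim follows from \eqref{hel1}.

Now suppose that $\Sigma$ splits, and put $\epsilon=\cI(f)/N\geq\cE(\sqrt f)/N$. Let $R_0$ be a large constant. By \eqref{elem} and \eqref{hel1}, the levels with $R\leq R_0$ contribute at most $C\epsilon\log(2+R_0)$. It remains to prove that
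\begin{equation}\label{goal}
\alpha\log R\leq C\epsilon\qquad{\rm when}\quad R>R_0\ .
\end{equation}
We may assume that $\epsilon\leq\alpha\log R$.

We first choose a collision. Let $\delta=1/(2L)$ and $J=\{i:\beta_i\leq R^{-\delta}\}$. If $\ell_J(a)\leq1$, then $\alpha\leq\prod_{i\in J}\beta_i^{\ell_i(a)}$ by \eqref{cons}. Lemma~\ref{pop} then gives $\alpha/R=\bar\pi(a)\geq c\alpha R^{-1/2}$, which is impossible for large $R_0$. Hence $\ell_J(a)\geq2$, and there is a collision $a+v=b+b'$ with $\ell_J(b),\ell_J(b')\geq1$. By \eqref{cons},
\begin{equation}\label{scarce}
n_a,\ n_b,\ n_{b'}\leq NR^{-\delta}\qquad{\rm on}\ \Omega\ .
\end{equation}

Next we estimate the frequency of the forward collision. By \eqref{hel2} and \eqref{scarce},
$$\Hel(\bar\mu^a,\bar\pi^a)^2\leq CR^{-\delta}\epsilon/\alpha\leq CR^{-\delta}\log R\ .$$
For large $R_0$, this and \eqref{equiv} give $\bar\mu^a(v)\geq\eta_0/2$. Thus
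\begin{equation}\label{forward}
\mu^{(2)}(a,v)\geq\eta_0\alpha/2\ .
\end{equation}

For the reverse collision, \eqref{balance} gives $0<\pi^{(2)}(b,b')\leq C\alpha/R$, and \eqref{scarce} gives $\bar\pi^b(b')\leq2R^{-\delta}$. Using \eqref{hel2} and then \eqref{hel1}, we obtain
\begin{align}
\mu^{(2)}(b,b')=\bar\mu(b)\bar\mu^b(b')
&\leq2\bar\mu(b)\bar\pi^b(b')+CR^{-\delta}\epsilon\nonumber\\
&\leq4\pi^{(2)}(b,b')+CR^{-\delta}\epsilon\leq\alpha R^{-\delta/2}\label{backward}
\end{align}
for large $R_0$.

Finally, by symmetry, formula \eqref{diag} for $\E$, and the convexity and homogeneity of $\Psi$,
$$\epsilon\geq c\,\Psi\left(\frac{\mu^{(2)}(a,v)}{g_ag_v},\frac{\mu^{(2)}(b,b')}{g_bg_{b'}}\right)\ .$$
By \eqref{forward} and \eqref{backward}, the right side is at least $c\alpha\log R$ for large $R_0$. This proves \eqref{goal}.
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
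By Lemma~\ref{redent}, it suffices to show that $A_N\leq C\log N$, and that $B_N\leq C$ if $\Sigma$ splits.

Let $\mu=f\pi$ with $f>0$, not necessarily symmetric. Let $\mu_i$ be the law of $\omega_i$, and let $\bar\mu=N^{-1}\sum_i\mu_i$. Then
\begin{equation}\label{marg}
\sum_iS(\mu_i\|\bar\pi)=\sum_iS(\mu_i\|\bar\mu)+NS(\bar\mu\|\bar\pi)\ .
\end{equation}
Both $\cI(f)$ and $\cE(\sqrt f)$ are convex in $f$, so symmetrizing $f$ does not increase them. Hence the bounds of Lemma~\ref{one} hold for the last term. For the first term, use convexity, monotonicity, and the fact that $\E_{i,j}$ performs the transposition with probability at least $c$:
$$\sum_iS(\mu_i\|\bar\mu)\leq\frac1N\sum_{i\neq j}S(\mu_i\|\mu_j)\leq\frac1N\sum_{i\neq j}S(\mu\|\mu\circ\tau_{i,j})\leq C\cI(f)\ .$$
The same steps give $\sum_i\Hel(\mu_i,\bar\mu)^2\leq C\cE(\sqrt f)$. Since $\mu_i\leq N\bar\mu$, the elementary inequality \eqref{elem} then gives $\sum_iS(\mu_i\|\bar\mu)\leq C(\log N)\cE(\sqrt f)$. Altogether, \eqref{marg} is at most $C(\log N)\cE(\sqrt f)$, and it is at most $C\cI(f)$ if $\Sigma$ splits.

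Conditioning on $\omega_i$ leaves a single class of $N-1$ particles. The chain rule for relative entropy therefore yields
$$S(\mu\|\pi)\leq S(\mu_i\|\bar\pi)+\frac{A_{N-1}}{N-1}\sum_{j<l,\ j,l\neq i}\pi\big((\sqrt f-\E_{j,l}\sqrt f)^2\big)\ .$$
Averaging over $i$, we get
$$A_N\leq\frac{N-2}{N-1}A_{N-1}+\frac{C\log N}N\ .$$
Thus $(N-1)A_N\leq(N-2)A_{N-1}+C\log N$ for all large $N$, and summing gives $A_N\leq C\log N$. If $\Sigma$ splits, the same argument gives $(N-1)B_N\leq(N-2)B_{N-1}+C$, so $B_N\leq C$.
\end{proof}

\section{Slow states and the Kac--Boltzmann equation}

\subsection{Irregular spectra}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main}(i)]
If $X$ is not smooth, then $\Gamma_N\leq2\Delta_N\leq C/N$. If $X$ is not connected, a connected component disjoint from $X_0$ contains a point $[a]$. The level $a$ is then neither a vertex nor a midpoint. We show that a gas with almost all particles in this level is far from equilibrium, but produces little entropy.

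Since $a$ is not a vertex, there are $s\geq1$ and an occupation vector $n'$ of $s$ particles, with $n'_a=0$, such that $n'-se_a$ is orthogonal to the invariants. The collision vectors $\zeta$ span this orthogonal complement over the rationals. After multiplying by an integer, we may therefore assume that $n'-se_a$ is a sum of collision vectors. For a fixed occupation vector $w$ with large enough entries, $w+se_a$ and $w+n'$ are then connected by collisions.

Let $K=\sum_bw_b$, and let $\Omega$ be the class of $w+(N-K)e_a$. For small $\epsilon>0$ and large $N$, it contains the configurations with occupation vector $w+(N-K-js)e_a+jn'$, where $j=\lfloor\epsilon N\rfloor$. If $\epsilon$ is small enough, this gives
\begin{equation}\label{big}
g(\Omega)\geq\binom{N-K}{js}g_a^{N-K-js}\geq c\,g_a^Ne^{cN}\ .
\end{equation}

Put $Y=N-n_a$ and $y_0=\min_\Omega Y\leq K$. Let $\mu=f\pi$ with $f$ proportional to $N^{-2Y}$. The set $\{Y=y\}\subset\Omega$ has $g$-weight at most $g_a^N(CN)^y$, and for $y=y_0$ its weight is at least $cg_a^NN^{y_0}$. Hence $\mu(Y=y)\leq C(C/N)^{y-y_0}$. It follows that $\mu(Y)\leq C$ and $\mu(Y=y_0)\to1$. By \eqref{big}, $\pi(Y=y_0)\leq CN^Ke^{-cN}$, so $S(\mu\|\pi)\geq cN$.

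Since $a$ is not a midpoint, collisions leave a pair $(a,a)$ unchanged. There are at most $NY$ other pairs, and a collision changes $\log f$ by at most $4\log N$. Thus
$$\cI(f)=\frac1N\sum_{i<j}\mu(\log f-\E_{i,j}\log f)\leq4\mu(Y)\log N\leq C\log N\ .$$
Therefore $B_N\geq cN/\log N$, and Lemma~\ref{redent} completes the proof.
\end{proof}

\subsection{Passage to the QKBE}

For a strictly positive density matrix $\rho$ on $\cH$, put $p_a=\tr[P_a\rho]$ and $\widehat\rho=\sum_a\widehat p_aP_a/g_a$. This is a steady state of the QKBE, and $S(\rho\|\widehat\rho)=S(\widehat\rho)-S(\rho)$. The QKBE preserves strict positivity and conserves $\widehat\rho$. By the exchange symmetry of $\cQ$, the time derivative of $S(\rho)$ is
$$D(\rho)=\tr\big[(\rho\otimes\rho-\cQ(\rho\otimes\rho))\log(\rho\otimes\rho)\big]\ .$$

\begin{lm}[Product states]\label{prod}
If $\Sigma$ is regular and the specification is ergodic, then
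$$D(\rho)\geq\Big(\limsup_{N\to\infty}\Gamma_N\Big)S(\rho\|\widehat\rho)\ .$$
\end{lm}

\begin{proof}
Let $\varrho=\rho^{\otimes N}$. Then $D_N(\varrho)=ND(\rho)$ and $S(\varrho\|\varrho_\infty)=S(\varrho_\infty)-NS(\rho)$. Moreover,
$$S(\varrho_\infty)\geq\sum_\Omega p^{\otimes N}(\Omega)\log g(\Omega)\ .$$
The vector $N(\widehat p-p)$ is within a bounded distance of an integer vector $\xi$ orthogonal to the invariants. With $p^{\otimes N}$-probability tending to one, $|n/N-p|\leq N^{-1/3}$. For such $n$ and large $N$, Lemma~\ref{toric} shows that $n+\xi$ is an occupation vector of the same class $\Omega$, and $(n+\xi)/N=\widehat p+o(1)$. Stirling's formula gives $\log g(\Omega)\geq NS(\widehat\rho)-o(N)$. Hence $S(\varrho\|\varrho_\infty)\geq NS(\rho\|\widehat\rho)-o(N)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{decay}]
Integrate the differential inequalities given by Theorem~\ref{main}{\it (iii)} and Lemma~\ref{prod}. The bound \eqref{lindecay} extends to singular $\varrho$ because $S(\varrho\|\varrho_\infty)=S(\varrho_\infty)-S(\varrho)$ is continuous.
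\end{proof}

\subsection{The splitting and spanning conditions}

Without splitting, an overpopulated level may have to decay through intermediate levels. Overpopulating those by a slightly smaller factor removes most of the entropy production.

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Lemma~\ref{prod}, it suffices to make $D(\rho)/S(\rho\|\widehat\rho)$ arbitrarily small. Let splitting fail for $v$, $J$ and $a$, and put $j=\ell_J(a)\geq2$. Take $\rho=\sum_by_bP_b$, where
$$y_b=Z^{-1}\tau^{\ell_J(b)}\eta^{|b|-\ell_J(b)}R_b\ ,\qquad
R_b=\begin{cases}R&b=a\\ R/\log R&b\neq a,\ \ell_J(b)=j\\ 1&{\rm otherwise},\end{cases}$$
and $Z$ is the normalizing constant. We fix $\eta$ small and $R$ large, and let $\tau\to0$. The constants $c$ and $C$ do not depend on $\eta$ or $R$.

For small $\tau$ we have $1\leq Z\leq C$. Also $p(\ell_i)\leq C\tau$ for $i\in J$, because $j\geq2$, and $p(\ell_i)\leq C\eta$ for $i\notin J$. Thus $\widehat p_v\geq1-\sum_ip(\ell_i)\geq1/2$, while $\widehat p_{u_i}\leq p(\ell_i)$. With $\theta=\tau^j\eta^{|a|-j}$, formula \eqref{monom} for $\widehat p$ gives $\widehat p_a\leq C\theta$. Since $p_a\geq cR\theta$,
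$$S(\rho\|\widehat\rho)\geq p_a\log(p_a/\widehat p_a)-p_a\geq c\,\theta R\log R\ .$$

By \eqref{diag}, $D(\rho)$ is at most $C$ times the sum of $\Psi(y_{b_1}y_{b_2},y_{b_3}y_{b_4})$ over the collisions $b_1+b_2=b_3+b_4$. Sort these by the value of $\ell_J(b_1)+\ell_J(b_2)$. If it is less than $j$, the term vanishes. If it is greater than $j$, the term is $o(\tau^j)$.

If it equals $j$, each argument of $\Psi$ is a common factor, at most $\tau^j$, times one of $1$, $R/\log R$ and $R$. We have $\Psi(R,R/\log R)\leq R\log\log R$ and $\Psi(R/\log R,1)\leq R$. The value $\Psi(R,1)\leq R\log R$ arises only from collisions $a+b_2=b_3+b_4$ with $\ell_J(b_2)=0$ and $\ell_J(b_3),\ell_J(b_4)\geq1$. Since splitting fails, $b_2\neq v$, and the common factor is then at most $\theta\eta$. Consequently
$$\limsup_{\tau\to0}\frac{D(\rho)}{S(\rho\|\widehat\rho)}\leq C\eta+C\eta^{j-|a|}\frac{\log\log R}{\log R}\ .$$
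Let $R\to\infty$, and then $\eta\to0$.
\end{proof}

The same effect can be caused by the collision specification alone.

\begin{exam}\label{nonspan}
Let $\cH$ have the orthonormal basis $\psi_0,\psi_1,\psi_2$, with energies $0,1,1$. The spectrum $\{0,1\}$ is regular and splits. Let $G$ be the group of unitaries on $\cH_2$ that commute with $h_1$ and $h_2$. Let $G'$ be the group of those that commute with $H_2$ and fix $\psi_1\otimes\psi_0$ and $\psi_0\otimes\psi_1$. The average of the two Haar measures is an ergodic specification: the commutant of $G$ consists of the functions of $(h_1,h_2)$, and commuting with $G'$ makes such a function symmetric.

Let $\varrho$ be diagonal in the product basis. Before normalization, give weight $1$ to $\psi_1\otimes\psi_0^{\otimes(N-1)}$, weight $1/\log N$ to $\psi_2\otimes\psi_0^{\otimes(N-1)}$, and weight $N^{-2}$ to the other basis vectors of energy one. Give the remaining basis vectors a common weight that tends to zero. Then $S(\varrho\|\varrho_\infty)\geq\log N-C$. The excitation can move to another particle only from the state $\psi_2$, so for large $N$,
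$$D_N(\varrho)\leq C\Psi(1,1/\log N)+C\Psi(1/\log N,N^{-2})\leq C\log\log N\ .$$
Thus $c/\log N\leq\Gamma_N\leq C\log\log N/\log N$ for this specification.
\end{exam}

Some questions remain open. For specifications that are not spanning, the last example shows that an exact criterion for the Cercignani conjecture must involve $\cQ$ as well as $h$, and we have not found one. We also do not know whether regularity alone implies $S(e^{t\cL_N}\varrho\|\varrho_\infty)\leq Ce^{-ct}S(\varrho\|\varrho_\infty)$ uniformly in $N$, with a prefactor $C>1$. Finally, our constants come from compactness, and their dependence on the number of levels would have to be understood in order to treat infinite dimensional $\cH$.

\end{document}
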